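\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathop{\mathbb E}}
\newcommand{\HH}{\mathcal H}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\prk}{\operatorname{prk}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tri}{\vartriangleleft}

\title{Tensors over a finite field are better-quasi-ordered by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 06A07. Secondary: 15A69, 11T06}
\keywords{Better-quasi-ordering, tensor restriction, partition rank,
universal obstruction}

\begin{document}

\begin{abstract}
Blatter, Draisma and Rupniewski proved that the tensors of a given order
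over a finite field are well-quasi-ordered by restriction. We prove that
they are better-quasi-ordered. This remains true when the basis vectors
carry labels from a better-quasi-ordering, and when the same linear map
has to be applied to several factors, provided that their number is less
than the characteristic. It follows that the restriction-closed classes
are well-quasi-ordered by inclusion, and that every restriction-monotone
parameter is determined, up to functional equivalence, by finitely many
explicit sequences of tensors.
\end{abstract}

\maketitle

A quasi-ordering is a well-quasi-ordering, or wqo, if every infinite
sequence has a term which lies below a later term. Equivalently, every
downward closed class is defined by finitely many excluded elements. One
often wants the same finiteness one level higher: a property of
\emph{classes}, such as the boundedness of a parameter, should be defined
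by finitely many excluded classes. An example of Rado (\cite{Rado}) shows
that this does not follow from wqo. The notion which guarantees
finiteness at this level, and at all the higher ones, is Nash-Williams'
better-quasi-ordering, or bqo (\cite{NW1}).

The Graph Minor Theorem (\cite{RS}) says that finite graphs are wqo by
minors. Whether they are bqo is a well-known open problem, and it is not
even known whether the minor-closed classes are wqo by inclusion. See
\cite{Peq} and \cite{Geo} for the history, and \cite{PPT} for the
consequences that a positive answer would have for graph parameters.

The counterpart of the Graph Minor Theorem in multilinear algebra is the
tensor restriction theorem of Blatter, Draisma and Rupniewski
(\cite{BDR}). A tensor $T\in V_1\otimes\dots\otimes V_k$ is a
\emph{restriction} of $T'\in V'_1\otimes\dots\otimes V'_k$ if
$T=(\varphi_1\otimes\dots\otimes\varphi_k)T'$ for some linear maps
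$\varphi_i$. The theorem says that, for fixed $k$ and over a fixed finite
field, restriction is wqo. Here we settle the bqo problem for this
ordering: restriction is bqo, for every $k$ and every finite field. More
generally this holds for tensors in
$V_1^{\otimes d_1}\otimes\dots\otimes V_k^{\otimes d_k}$ whenever each
$d_i$ is less than the characteristic $p$. Thus it also holds for
homogeneous polynomials and for alternating forms of degree less than
$p$. To our knowledge even the second level was unknown for tensors,
although we have not seen the question stated in print. The problem for
graphs remains open.

The proof in \cite{BDR} follows Draisma's induction (\cite{Dra}), which
simplifies a class by using one tensor that the class excludes. A bad
sequence provides such a tensor, its first term, but a bad array need
not. We proceed differently, and do not use the result of \cite{BDR}. We
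enlarge the set of tensors to a set of \emph{formal tensors}. These are
finite expressions in letters which stand for arbitrarily long sums, and
the letters are labelled by hereditarily indecomposable objects of the
kind used by Laver (\cite{Laver}) for linear orderings and by Marcone
(\cite{Mar}) for transfinite sequences. We show that every sequence of
formal tensors has a subsequence whose limit is again a single formal
tensor. Limits can therefore be taken at every node of a barrier.

The limit is obtained by regularization and equidistribution, a method
familiar from the work of Green and Tao (\cite{GT}). That high rank
implies universality was shown for polynomials by Kazhdan and Ziegler
(\cite{KZ}). What we add is a form of this method which works for
letters of all orders carrying labels from a wqo, so that it can be
applied to its own output. Attaching limits to the nodes of a barrier is
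an idea found in \cite{CP}, and the related iterated ideals are studied
in \cite{PS}. For trees, the plan of describing ideals by objects of the
original kind is due to Robertson (see \cite{Nig}).

Section~\ref{tensors} defines restriction and quotes the one result on
ranks that we need. Section~\ref{bqo} contains the facts from bqo theory.
Formal tensors are introduced in section~\ref{formal} and their limits
are constructed in section~\ref{limits}. The main theorem is proved in
section~\ref{mainsec}, and section~\ref{classes} applies it to closed
classes and to parameters.

\section{Tensors}\label{tensors}

We fix a finite field $K$ of characteristic $p$, a nontrivial additive
character $\chi$ of $K$, and positive integers $d_1,\dots,d_k$, each less
than $p$. The choice $d_1=\dots=d_k=1$ is allowed for every $K$.

\begin{definition}
Let $Q$ be a nonempty quasi-ordering. A \emph{$Q$-tensor} is an element
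of $V_1^{\otimes d_1}\otimes\dots\otimes V_k^{\otimes d_k}$, where each
$V_i$ is a finite-dimensional $K$-space with a basis whose vectors are
labelled by elements of $Q$. We write $T\le T'$, and call $T$ a
\emph{restriction} of $T'$, if
$$T=(\varphi_1^{\otimes d_1}\otimes\dots\otimes\varphi_k^{\otimes d_k})T'$$
for linear maps $\varphi_i:V'_i\to V_i$ which send each basis vector with
label $q$ into the span of the basis vectors with labels $\le q$.
\end{definition}

When $Q$ has one element the bases play no role, and we speak simply of
tensors.

\begin{definition}
Let $R$ be an $s$-linear form on a product of finite-dimensional
$K$-spaces. Its \emph{bias} is
$\bias(R)=\Ex\chi(R(h_1,\dots,h_s))$, where the $h_j$ are independent
and uniformly distributed. Its \emph{partition rank} $\prk(R)$ is the
least $m$ such that $R$ is a sum of $m$ products $R'R''$, where $R'$ and
$R''$ are multilinear forms in complementary nonempty sets of arguments;
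these sets may vary from one product to another. If there is no such $m$
we put $\prk(R)=\infty$.
\end{definition}

\begin{theorem}\label{biasrank}
For every $s$ and $\varepsilon>0$ there is $m$ such that every $s$-linear
form over $K$ of bias at least $\varepsilon$ has partition rank at most
$m$.
\end{theorem}
\begin{proof}
For $s\ge2$ see \cite{Jan} or \cite{Mil}, which improve an earlier bound
of Bhowmick and Lovett. For $s=1$, a nonzero linear form has bias $0$.
\end{proof}

For a function $\Phi$ on a vector space let
$\Delta_h\Phi(\xi)=\Phi(\xi+h)-\Phi(\xi)$. The next lemma is the usual
Weyl differencing.

\begin{lemma}\label{weyl}
Let $H_1,\dots,H_s$ be subspaces of a finite $K$-space $\Xi$ and let
$\Phi:\Xi\to K$. Then
$$\Bigl|\Ex_{\xi\in\Xi}\chi(\Phi(\xi))\Bigr|^{2^s}\le
\Ex_{\xi\in\Xi,\ h_j\in H_j}
\chi(\Delta_{h_1}\cdots\Delta_{h_s}\Phi(\xi)).$$
\end{lemma}
\begin{proof}
For every subspace $H$ the Cauchy--Schwarz inequality gives
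$$\Bigl|\Ex_\xi\chi(\Phi(\xi))\Bigr|^2\le
\Ex_\xi\Bigl|\Ex_{h\in H}\chi(\Phi(\xi+h))\Bigr|^2
=\Ex_{\xi,\ h\in H}\chi(\Delta_h\Phi(\xi)).$$
Square, move the square inside the average over $h$ by Cauchy--Schwarz,
and repeat.
\end{proof}

\section{Bqo theory}\label{bqo}

Subsets of $\N$ are identified with their increasing enumerations.

\begin{definition}
A \emph{barrier} on an infinite set $N\subseteq\N$ is a family $B$ of
nonempty finite subsets of $N$, none containing another, such that every
infinite subset of $N$ has an initial segment in $B$. For $s,t\in B$ we
write $s\tri t$ if, for some infinite $Z\subseteq N$, $s$ is an initial
segment of $Z$ and $t$ is an initial segment of $Z\setminus\{\min Z\}$.
A map $f$ from a barrier to a quasi-ordering $Q$ is an \emph{array}, and
it is \emph{good} if $f(s)\le f(t)$ for some $s\tri t$. If all arrays are
good, $Q$ is \emph{bqo}.
\end{definition}

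An \emph{ideal} of a quasi-ordering is a nonempty downward closed subset
in which any two elements have a common upper bound.

\begin{theorem}\label{basic}
\begin{enumerate}
\item Every bqo is wqo. Subsets and finite products of bqos are bqo, and
so is a quasi-ordering which is the union of finitely many bqo subsets.
\item In a wqo every downward closed set is a finite union of ideals, and
there is no infinite strictly decreasing sequence of downward closed
sets.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Milner} and \cite{Peq}.
\end{proof}

An \emph{embedding} of a transfinite sequence $a$ over $M$ in another one
$b$ is a strictly increasing map $g$ between their index sets such that
$a(\alpha)\le b(g(\alpha))$ for all $\alpha$.

\begin{theorem}\label{NW}
If $M$ is bqo, the countable transfinite sequences over $M$ are bqo under
embeddability.
\end{theorem}
\begin{proof}
See \cite{NW2}.
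\end{proof}

We shall use this theorem only for hereditarily indecomposable sequences
(\cite{Mar}), which we present as nested sets.

\begin{definition}
Regard the elements of a quasi-ordering $M$ as \emph{atoms}, distinct
from all sets. Let $\HH(M)$ be the least set which includes $M$ and has
each of its nonempty countable subsets as an element. The order of $M$ is
extended recursively:
\begin{enumerate}
\item an atom is below a set if it is below some member of the set;
\item a set is below a set if each member of the first is below some
member of the second;
\item no set is below an atom.
\end{enumerate}
We write $\theta\prec\lambda$ if either $\lambda$ is a set and $\theta$
is below one of its members, or $\lambda$ is an atom and
$\theta\le\lambda$.
\end{definition}

By induction on rank, $\le$ is reflexive and transitive and every member
of a set is below that set. The following rules result:
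\begin{equation}\label{prec}
\begin{aligned}
&\theta\prec\lambda\ \text{ implies }\ \theta\le\lambda,
\text{ and conversely if $\theta$ is an atom;}\\
&\theta'\le\theta\prec\lambda\le\lambda'\ \text{ implies }\
\theta'\prec\lambda'.
\end{aligned}
\end{equation}

\begin{lemma}\label{H}
If $M$ is bqo then $\HH(M)$ is bqo.
\end{lemma}
\begin{proof}
For an atom $\theta$ let $\hat\theta$ be the one-term sequence. For a set
$\theta$ choose a list $\theta_0,\theta_1,\dots$ in which every member
occurs infinitely often, and let $\hat\theta$ be the concatenation of the
$\hat\theta_n$. Then $\hat\theta$ embeds in each of its nonempty final
segments. Hence, if it embeds in a finite concatenation, it embeds in one
of the pieces, namely the last one that its image meets.

By theorem~\ref{NW} it is enough to show that $\theta\le\lambda$ whenever
$\hat\theta$ embeds in $\hat\lambda$. We use induction on the rank of
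$\lambda$. If $\lambda$ is an atom then $\hat\theta$ has length $1$ and
the claim is clear. Let $\lambda$ be a set. If $\theta$ is an atom then
$\hat\theta$ embeds in $\hat\mu$ for some $\mu\in\lambda$, so
$\theta\le\mu$. If $\theta$ is a set, the image of each $\hat\theta_n$ is
bounded in $\hat\lambda$ and so lies in finitely many pieces. Thus
$\hat\theta_n$ embeds in $\hat\mu$ for some $\mu\in\lambda$, and
$\theta_n\le\mu$. In both cases $\theta\le\lambda$.
\end{proof}

\section{Formal tensors}\label{formal}

From now on $Q$ is a nonempty bqo. Let $\Omega$ be the set of the
$d_1+\dots+d_k$ tensor factors, which we call \emph{slots}; $d_i$ of them
have \emph{sort} $i$. Let $\Gamma$ be the group of the permutations of
$\Omega$ which preserve sorts. Since $d_i<p$, the order of $\Gamma$ is
invertible in $K$. For ordinary restriction $\Gamma$ is trivial and all
references to it can be ignored.

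\begin{definition}\label{types}
For nonempty $I\subseteq\Omega$ we define, by recursion on $|I|$, a
quasi-ordering $M_I$ and put $\Theta_I=\HH(M_I)$. The elements of
$\Theta_I$ are the \emph{types} with \emph{support} $I$, and some of them
are called \emph{labels}.

If $|I|=1$ then $M_I$ is a copy of $Q$ and every type is a label.

If $|I|\ge2$ the labels are the elements of $\Theta_I\setminus M_I$. The
atoms, that is the elements of $M_I$, are the unordered formal products
$\lambda_1\cdots\lambda_s$ of $s\ge2$ labels whose supports partition
$I$. A label is regarded as a product with one factor. A partition $\pi$
of $I$ \emph{fits} a type $\theta$ if each $C\in\pi$ is a union of
supports of factors of $\theta$, and then $\theta_C\in\Theta_C$ denotes
the product of these factors. For $\theta,\mu\in M_I$ we put
$\theta\le\mu$ if the supports of the factors of $\mu$ form a partition
$\pi$ which fits $\theta$, and $\theta_C\le\mu_C$ for all $C\in\pi$.
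\end{definition}

Unwinding the definition, for all $\theta,\mu\in\Theta_I$ and every
partition $\pi$ which fits $\mu$ we have
\begin{equation}\label{blocks}
\theta\le\mu\iff \pi\text{ fits }\theta\text{ and }
\theta_C\le\mu_C\text{ for all }C\in\pi .
\end{equation}
This gives the transitivity of the order on $M_I$ by induction on $|I|$.
Each $g\in\Gamma$ induces an isomorphism $\Theta_I\to\Theta_{gI}$, which
depends only on the restriction of $g$ to $I$.

\begin{lemma}\label{typesbqo}
Every $\Theta_I$ is bqo.
\end{lemma}
\begin{proof}
We use induction on $|I|$. The quasi-ordering $M_I$ is either a copy of
$Q$, or a finite union of finite products of sets of labels with smaller
supports. So it is bqo by theorem~\ref{basic}, and lemma~\ref{H} applies.
\end{proof}

\begin{definition}
For every label $\lambda$, with support $I$ say, take countably
infinitely many symbols $y$ together with their formal translates $gy$
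for $g\in\Gamma$. Here $gy=g'y$ exactly when $g$ and $g'$ agree on $I$.
These are the \emph{letters}; the letter $gy$ has label $g\lambda$ and
support $gI$.

A \emph{monomial} $u$ is an unordered product of one or more letters with
disjoint supports. Its type $\tp(u)$ is the product of their labels. If
$C$ belongs to a partition which fits $\tp(u)$, then $u_C$ is the product
of the letters of $u$ supported in $C$.

Let $A_I$ be the $K$-space with the monomials of support $I$ as a basis,
and let $A=\bigoplus_I A_I$. Elements with disjoint supports can be
multiplied, and $\Gamma$ acts on $A$. We write $\langle u,r\rangle$ for
the coefficient of $u$ in $r$, and $A(J)$ for the span of the monomials
with type in $J$. A \emph{formal tensor} is an element of $A_\Omega$.
\end{definition}

\begin{definition}
A \emph{substitution} is a $\Gamma$-equivariant map $\sigma$ sending each
letter with support $I$ into $A_I$. It is extended to $A$
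multiplicatively and linearly. It is \emph{admissible} if
$\tp(u)\le\tp(y)$ whenever a monomial $u$ occurs in $\sigma(y)$, and
\emph{strict} if $\tp(u)\prec\tp(y)$ for all such $u$ and $y$.

For formal tensors we write $F\le G$ if $F=\sigma(G)$ for an admissible
$\sigma$, and $F\prec G$ if this holds for a strict $\sigma$.
\end{definition}

The values of a substitution can be chosen freely on one letter from each
orbit. A substitution which is specified only on some orbits is
understood to vanish on the others. Intuitively, a letter whose label is
a set $\lambda$ stands for an arbitrarily long sum of monomials with
types in $\lambda$, and a strict substitution replaces it by a finite
sum.

\begin{lemma}\label{compose}
The relation $\le$ is a quasi-ordering of the formal tensors. Moreover
$F\prec G$ implies $F\le G$, and $F\prec G\le G'$ implies $F\prec G'$.
\end{lemma}
\begin{proof}
By \eqref{blocks} an admissible substitution sends a monomial of type
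$\theta$ to a combination of monomials of types $\le\theta$. So
admissible substitutions are closed under composition. Strict ones are
admissible by \eqref{prec}.

It remains to see that $\tau\circ\sigma$ is strict if $\tau$ is strict
and $\sigma$ is admissible. Let $u$ occur in $\sigma(y)$ and $w$ in
$\tau(u)$. If $u$ is a letter then $\tp(w)\prec\tp(u)\le\tp(y)$.
Otherwise $\tp(u)$ is an atom, and $\tp(w)\le\tp(u)\prec\tp(y)$. Either
way $\tp(w)\prec\tp(y)$ by \eqref{prec}.
\end{proof}

\begin{remark}\label{plain}
Call a letter \emph{plain} if its support is a singleton and its label is
an atom, and call an element of $A$ plain if all its letters are. An
orbit of plain letters consists of one letter for each slot of some sort
$i$, all labelled by the same $q\in Q$. We identify it with a basis
vector of $V_i$ labelled $q$. In this way $Q$-tensors are the plain
formal tensors, and on them $\le$ is restriction. If $G$ is plain then
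$G\prec G$, because the identity on plain letters is strict.
\end{remark}

Next we measure how rich an element of $A$ is in monomials above a given
type.

\begin{definition}
Let $r\in A_I$ and $\theta\in\Theta_I$, and let
$\pi=\{C_1,\dots,C_s\}$ fit $\theta$. Take a finite set $Y$ of letters
containing those of $r$, and let $Y_j$ consist of the $y\in Y$ with
support $C_j$ and $\tp(y)\ge\theta_{C_j}$. Define an $s$-linear form on
$K^{Y_1}\times\dots\times K^{Y_s}$ by
$$r_{\theta,\pi}(h_1,\dots,h_s)=\sum_{y_1\in Y_1,\dots,y_s\in Y_s}
\langle y_1\cdots y_s,r\rangle\,h_1(y_1)\cdots h_s(y_s).$$
Its partition rank and bias do not depend on $Y$. Let $\rk_\theta(r)$ be
the maximum of $\prk(r_{\theta,\pi})$ over all $\pi$ which fit $\theta$,
including $\pi=\{I\}$.
\end{definition}

\begin{lemma}\label{rank}
Let $r\in A_I$ and $\theta,\theta'\in\Theta_I$.
\begin{enumerate}
\item $\rk_\theta(r)$ depends only on the terms of $r$ of type
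$\ge\theta$.
\item If $\theta\le\theta'$ then $\rk_{\theta'}(r)\le\rk_\theta(r)$.
\item If $\rk_\theta(r)\le m<\infty$ then the sum of the terms of $r$ of
type $\ge\theta$ is a sum of at most $cm$ products $ab$, with
$a\in A_C$, $b\in A_{I\setminus C}$ and $\emptyset\ne C\subsetneq I$.
Here $c$ is the number of partitions of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{blocks}, the monomials of type $\ge\theta$ are exactly those
which index the coefficients of the forms $r_{\theta,\pi}$, each for one
$\pi$. This gives (1) and (3). If $\theta\le\theta'$ and $\pi$ fits
$\theta'$, then $\pi$ fits $\theta$ and $r_{\theta',\pi}$ is the
restriction of $r_{\theta,\pi}$ to coordinate subspaces. This gives (2).
\end{proof}

\section{Sequences of formal tensors have limits}\label{limits}

\begin{definition}
Let $N\subseteq\N$ be infinite. A sequence $(F_n)_{n\in N}$ of formal
tensors \emph{converges} to a formal tensor $G$ if
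\begin{enumerate}
\item $F_n\prec G$ for all $n\in N$;
\item every $H\prec G$ satisfies $H\le F_n$ for all sufficiently large
$n\in N$.
\end{enumerate}
\end{definition}

Convergence passes to subsequences. By remark~\ref{plain} and
lemma~\ref{compose}, a constant sequence with a plain value converges to
that value. We shall find a convergent subsequence of an arbitrary
sequence by expressing its terms through finitely many sequences of high
rank. In this section ``ideal'' means an ideal of one of the $\Theta_I$,
and $I$ is called its support.

\begin{definition}
A \emph{frame} on an infinite set $N\subseteq\N$ assigns to each ideal
$J$ a finite-dimensional subspace $E_J$ of the space $A(J)^N$ of
sequences, so that $gE_J=E_{gJ}$ for all $g\in\Gamma$ and $E_J=0$ for all
but finitely many $J$. It \emph{covers} a sequence which is a linear
combination of termwise products of members of the spaces $E_J$ with
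disjoint supports; products with one factor are allowed. It is
\emph{regular} if $\rk_\theta(v_n)\to\infty$ for every $J$, every
$\theta\in J$ and every nonzero $(v_n)_{n\in N}\in E_J$.
\end{definition}

\begin{lemma}\label{regular}
Every sequence of formal tensors has a subsequence which is covered by a
regular frame.
\end{lemma}
\begin{proof}
Let $D\subseteq\Theta_I$ be downward closed. By lemma~\ref{typesbqo} it
is a finite union of ideals $J_1,\dots,J_l$, so any sequence in $A(D)$ is
a sum of sequences in $A(J_1),\dots,A(J_l)$. Adjoining these summands and
their $\Gamma$-translates to a frame gives a frame which covers the
sequence. We call this \emph{adjoining the sequence within $D$}. In
particular the given sequence is covered by some frame.

Put $J'<J$ if the support of $J'$ has fewer elements than that of $J$, or
if $J'\subsetneq J$. By theorem~\ref{basic} this is a well-founded
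partial order. The \emph{size} of a frame is the finite multiset which
contains each $J$ with multiplicity $\dim E_J$. Say that a multiset
decreases if one or more of its elements are removed and finitely many
are added, each smaller than one of those removed. This relation is
well-founded (\cite{DM}). So among all frames which cover a subsequence
of the given sequence there is one of minimal size. We show that it is
regular.

Otherwise there are $J$ with support $I$, $\theta\in J$ and
$0\ne v\in E_J$ such that $\rk_\theta(v_n)$ is bounded on an infinite set
$N'$. By lemma~\ref{rank}(3), adding zero terms if necessary, we can
write
$$v_n=w_n+\sum_{j=1}^{l}a_{j,n}b_{j,n}\qquad(n\in N').$$
Here $w_n\in A(D)$ with $D=\{\mu\in J:\mu\not\ge\theta\}$, while
$a_{j,n}\in A_{C_j}$ and $b_{j,n}\in A_{I\setminus C_j}$. The number $l$
and the sets $\emptyset\ne C_j\subsetneq I$ do not depend on $n$.

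Let $E'$ be the span of the translates of $v$ under the stabilizer of $J$
in $\Gamma$. By Maschke's theorem $E_J=E'\oplus E''$ with $E''$ invariant
under this stabilizer. Replace each $E_{gJ}$ by $gE''$, which is well
defined, and restrict all sequences to $N'$. Then adjoin $(w_n)$ within
$D$, each $(a_{j,n})$ within $\Theta_{C_j}$, and each $(b_{j,n})$ within
$\Theta_{I\setminus C_j}$.

On $N'$ the new frame covers $v$ and all its translates, hence every
member of the old frame, hence the given sequence. Its size is obtained
by removing at least one copy of each $gJ$, possibly removing other
ideals, and adding only ideals which are smaller than some $gJ$. This
contradicts minimality.
\end{proof}

Given a frame, let $E$ be the external direct sum of the $E_J$. It is a
finite-dimensional $\Gamma$-module. A \emph{model} of the frame is a
$\Gamma$-equivariant linear map $\psi:E\to A$ such that
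$\psi(E_J)\subseteq A(J)$ for all $J$. Evaluation at $n\in N$ is a model,
which we denote by $\rho_n$.

\begin{lemma}\label{mixed}
Suppose that the frame is regular. If $\theta$ is a type and $v$ is a
nonzero element of $\bigoplus_{J\ni\theta}E_J$, then
$\rk_\theta(\rho_n v)\to\infty$.
\end{lemma}
\begin{proof}
Let $J$ be maximal under inclusion among the ideals for which the
component $v_J$ is nonzero. Since $J$ is directed, there is
$\theta'\in J$ with $\theta'\ge\theta$ which lies in none of the other
ideals $J'$ with $v_{J'}\ne0$. For these $J'$ no monomial of $A(J')$ has
type $\ge\theta'$. So by lemma~\ref{rank} and regularity
$$\rk_\theta(\rho_n v)\ge\rk_{\theta'}(\rho_n v)
=\rk_{\theta'}(\rho_n v_J)\to\infty.\qedhere$$
\end{proof}

\begin{lemma}\label{universal}
Let $\psi_0$ be a model of a regular frame on $N$. For all sufficiently
large $n\in N$ there is an admissible $\sigma$ with
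$\sigma\circ\rho_n=\psi_0$.
\end{lemma}
\begin{proof}
Fix a finite $\Gamma$-invariant set of letters which contains those
occurring in $\psi_0(E)$, and let $U$ be the finite set of monomials in
these letters. Let $W$ be the space of models with values in the span of
$U$. It is finite and independent of $n$.

Given $n$, let $Y$ be a finite $\Gamma$-invariant set of letters which
contains those occurring in $\rho_n(E)$. Let $\Xi$ be the space of
$\Gamma$-invariant functions $\xi:Y\times U\to K$ such that $\xi(y,u)=0$
unless $u$ and $y$ have the same support and $\tp(u)\le\tp(y)$. Every
$\xi\in\Xi$ defines an admissible substitution by
$$\sigma_\xi(y)=\sum_{u\in U}\xi(y,u)\,u\qquad(y\in Y),$$
and $\sigma_\xi\circ\rho_n\in W$. We show that, for $\xi$ uniform in
$\Xi$, the distribution of $\sigma_\xi\circ\rho_n$ tends to the uniform
distribution on $W$. Then $\psi_0$ has positive probability for large
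$n$, as required. By Fourier inversion it suffices to fix a nonzero
linear functional $\ell$ on $W$ and to prove that
$$\Ex_{\xi\in\Xi}\chi(\Phi(\xi))\to0,\qquad\text{where }
\Phi(\xi)=\ell(\sigma_\xi\circ\rho_n).$$

We can write
$$\ell(\psi)=\sum_{u\in U}\langle u,\psi(v_u)\rangle
\qquad\text{with }v_u\in\bigoplus_{J\ni\tp(u)}E_J .$$
Models are equivariant, so $\ell$ is unchanged if each $v_u$ is replaced
by $|\Gamma|^{-1}\sum_g g^{-1}v_{gu}$. Hence we may assume that
$v_{gu}=gv_u$ for all $g$ and $u$. Put $r^u=\rho_n(v_u)$, so that
$r^{gu}=gr^u$. Expanding the substitution, we get
\begin{equation}\label{Phi}
\Phi(\xi)=\sum_{w\in U}\ \sum_{\pi\text{ fits }\tp(w)}\
\sum_{(y_C)_{C\in\pi}}
\Bigl\langle\prod_{C\in\pi}y_C,\ r^w\Bigr\rangle
\prod_{C\in\pi}\xi(y_C,w_C),
\end{equation}
where $y_C$ ranges over the letters in $Y$ with support $C$.

Choose $u$ with $v_u\ne0$ whose support has as many elements as possible.
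This choice does not depend on $n$. Let $\theta=\tp(u)$, choose
$\pi=\{C_1,\dots,C_s\}$ at which $\rk_\theta(r^u)$ is attained, and put
$R=(r^u)_{\theta,\pi}$ and $u_j=u_{C_j}$. By lemma~\ref{mixed} we have
$\prk(R)\to\infty$. Since $s\le|\Omega|$, theorem~\ref{biasrank} gives
$\bias(R)\to0$.

Let $H_j$ consist of the $h\in\Xi$ such that $h(y,w)=0$ unless
$w\in\Gamma u_j$. Take $h_j\in H_j$ and apply
$\Delta_{h_1}\cdots\Delta_{h_s}$ to \eqref{Phi}. A product
$\prod_C\xi(y_C,w_C)$ is annihilated unless it has $s$ different factors
in which $w_C$ belongs to $\Gamma u_1,\dots,\Gamma u_s$ respectively. If
$r^w\ne0$, the choice of $u$ leaves no room for any further factor. The
iterated difference of a product of $s$ linear functions is the sum over
all ways of evaluating them at $h_1,\dots,h_s$, one at each. Therefore
$$\Delta_{h_1}\cdots\Delta_{h_s}\Phi=
\sum_{(w_1,\dots,w_s)}\ \sum_{y_1,\dots,y_s}
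\langle y_1\cdots y_s,\ r^{w_1\cdots w_s}\rangle
\prod_{j=1}^s h_j(y_j,w_j).$$
The outer sum is over the tuples of monomials $w_j\in\Gamma u_j$ with
disjoint supports, and $y_j\in Y$ has the support of $w_j$.

These tuples form a single $\Gamma$-orbit. Indeed, if $w_j=g_ju_j$, the
restrictions of the $g_j$ to the $C_j$ combine to a sort-preserving
injection, which extends to an element of $\Gamma$. By invariance all
tuples contribute the same amount. Their number $m$ divides $|\Gamma|$
and so is nonzero in $K$. Thus
\begin{equation}\label{diff}
\Delta_{h_1}\cdots\Delta_{h_s}\Phi
=m\,R\bigl(h_1(\cdot,u_1),\dots,h_s(\cdot,u_s)\bigr).
\end{equation}

Let $Y_j\subseteq Y$ index the $j$-th argument of $R$, and let $\Gamma_j$
consist of the $g\in\Gamma$ which fix $u_j$ and are the identity outside
$C_j$. This group has the same orbits on $Y_j$ as the whole stabilizer of
$u_j$. So, for $h_j$ uniform in $H_j$, the function $h_j(\cdot,u_j)$ is
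uniform among the $\Gamma_j$-invariant elements of $K^{Y_j}$. The same
distribution is obtained by averaging a uniform element of $K^{Y_j}$ over
$\Gamma_j$. Now $\Gamma_j$ fixes $u$, hence $r^u$, and it fixes every
letter supported outside $C_j$. So averaging the $j$-th argument over
$\Gamma_j$ does not change the value of $R$.

It follows that the mean of $\chi$ on the right side of \eqref{diff} is
$\bias(mR)=\bias(R)$. By lemma~\ref{weyl},
$|\Ex\chi(\Phi(\xi))|^{2^s}\le\bias(R)\to0$.
\end{proof}

\begin{theorem}\label{limit}
Every sequence of formal tensors has a convergent subsequence.
\end{theorem}
\begin{proof}
By lemma~\ref{regular} we may assume that the sequence $(F_n)_{n\in N}$
is covered by a regular frame. Thus there are $v_i\in E_{J_i}$ and a
polynomial expression $P$, independent of $n$, such that
$$F_n=P(\rho_nv_1,\dots,\rho_nv_l)\qquad(n\in N).$$
For each $J$ with $E_J\ne0$ let $\lambda_J$ be the set of the types of
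the monomials which occur in $\rho_n(E_J)$ for some $n$. It is a nonempty
countable subset of $J$, hence a label, and $g\lambda_J=\lambda_{gJ}$.

For each such $J$ and each vector $b$ of a basis of $E_J$ take a letter
$y_b$ with label $\lambda_J$, using a different orbit each time. Let $L$
be the span of all the letters $gy_b$, and decompose it as
$\bigoplus_J L_J$ by putting $gy_b$ into $L_{gJ}$ when $b\in E_J$. All
letters in $L_J$ have label $\lambda_J$.

A permutation which fixes the support of $J$ pointwise fixes $E_J$
pointwise. So $gy_b\mapsto gb$ is a well-defined equivariant linear map
$\kappa:L\to E$, and it maps each $L_J$ onto $E_J$. Choose a linear right
inverse which maps each $E_J$ into $L_J$ and average it over $\Gamma$.
This gives an equivariant right inverse $\iota$ with
$\iota(E_J)\subseteq L_J$. We claim that $(F_n)$ converges to
$$G=P(\iota v_1,\dots,\iota v_l).$$

The substitution $y\mapsto\rho_n(\kappa y)$ on the letters of $L$ is
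strict by the choice of the $\lambda_J$, and it sends $G$ to $F_n$. So
$F_n\prec G$.

Now let $H=\tau(G)$ with $\tau$ strict. Each monomial occurring in
$\tau(L_J)$ has type below a member of $\lambda_J$, and so its type is in
$J$. Hence $\tau\circ\iota$ is a model. By lemma~\ref{universal}, for
large $n$ there is an admissible $\sigma$ with
$\sigma\circ\rho_n=\tau\circ\iota$. Then $\sigma(F_n)=H$, and so
$H\le F_n$.
\end{proof}

\section{Restriction is bqo}\label{mainsec}

For a finite set $s$ and an infinite set $Z$ let $Z/s$ be the set of the
elements of $Z$ which exceed all elements of $s$.

\begin{lemma}\label{fusion}
Let $f$ be an array of $Q$-tensors defined on a barrier $B$ on $N$. There
are an infinite $Z\subseteq N$ and formal tensors $G(t)$, for all finite
$t\subseteq Z$, such that
\begin{enumerate}
\item $G(t)=f(b)$ whenever $b\in B$ is an initial segment of $t$;
\item $(G(t\cup\{n\}))_{n\in Z/t}$ converges to $G(t)$.
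\end{enumerate}
\end{lemma}
\begin{proof}
The initial segments of members of $B$ form a tree without infinite
branches. By induction on this tree we prove the following for each node
$s$: every infinite $N'\subseteq N/s$ has an infinite subset $Z$ such
that $G$ can be defined, subject to (1) and (2), on all sets $s\cup a$
with $a\subseteq Z$ finite. The lemma is the case $s=\emptyset$.

If $s\in B$ take $Z=N'$ and let $G$ be constantly equal to the plain
formal tensor $f(s)$.

Otherwise $s\cup\{n\}$ is a node for every $n\in N'$. Put $N_0=N'$. Given
$N_i$, let $n_i=\min N_i$ and apply the induction hypothesis to
$s\cup\{n_i\}$ and $N_i\setminus\{n_i\}$. This gives an infinite set
$N_{i+1}$ and defines $G$ on the sets $s\cup\{n_i\}\cup a$ with
$a\subseteq N_{i+1}$ finite. By theorem~\ref{limit} there is an infinite
$Z\subseteq\{n_0,n_1,\dots\}$ such that $(G(s\cup\{n\}))_{n\in Z}$
converges to some formal tensor, which we take as $G(s)$. For $n_i\in Z$
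we have $Z/\{n_i\}\subseteq N_{i+1}$. Since convergence passes to
subsequences, (2) also holds at all proper extensions of $s$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a finite field of characteristic $p$, let
$d_1,\dots,d_k<p$, and let $Q$ be bqo. Then the $Q$-tensors in spaces
$V_1^{\otimes d_1}\otimes\dots\otimes V_k^{\otimes d_k}$ are bqo under
restriction. In particular, the tensors of any fixed order over any fixed
finite field are bqo under restriction.
\end{theorem}
\begin{proof}
Let $f$ be an array on a barrier $B$ and take $Z$ and $G$ from
lemma~\ref{fusion}. We choose $z_0<z_1<\cdots$ in $Z$ so that for all $m$
\begin{equation}\label{shift}
G(\{z_0,\dots,z_{m-1}\})\le G(\{z_1,\dots,z_m\}).
\end{equation}
Let $z_0=\min Z$. For $m=0$ both sides are $G(\emptyset)$. If
\eqref{shift} holds for $m$ then
$$G(\{z_0,\dots,z_m\})\prec G(\{z_0,\dots,z_{m-1}\})
\le G(\{z_1,\dots,z_m\}).$$
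By lemma~\ref{compose} we get
$G(\{z_0,\dots,z_m\})\prec G(\{z_1,\dots,z_m\})$. By convergence at
$\{z_1,\dots,z_m\}$, every sufficiently large $z_{m+1}\in Z$ gives
\eqref{shift} for $m+1$.

Let $s$ and $t$ be the members of $B$ which are initial segments of
$\{z_0,z_1,\dots\}$ and of $\{z_1,z_2,\dots\}$. Then $s\tri t$, and for
large $m$ the inequality \eqref{shift} reads $f(s)\le f(t)$. By
remark~\ref{plain} this is a restriction, so $f$ is good.
\end{proof}

\section{Closed classes and monotone parameters}\label{classes}

In this section $Q$ has one element. A class of tensors is \emph{closed}
if it contains the restrictions of its members.

\begin{corollary}\label{closed}
The closed classes are bqo under inclusion. In particular, among
infinitely many closed classes there is one which contains another.
\end{corollary}
\begin{proof}
Let $M$ be the quasi-ordering of tensors up to isomorphism, which is
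countable. The nonempty closed classes are elements of $\HH(M)$, and on
them the order of $\HH(M)$ is inclusion. Apply theorem~\ref{main} and
lemma~\ref{H}. The empty class can be added by theorem~\ref{basic}.
\end{proof}

\begin{definition}
A \emph{template} is a formal tensor $G$ whose labels are disregarded.
Let $[G]$ be the class of all $\sigma(G)$, where $\sigma$ is a
substitution with plain values. Let $G[n]\in[G]$ be obtained by replacing
one letter from each orbit occurring in $G$ by a sum of $n$ plain
monomials, no basis vector being used twice.
\end{definition}

Thus $G[n]$ arises by inserting independent diagonal tensors of size $n$
into a fixed formula. A plain element with at most $n$ terms is a
restriction of such a diagonal. So $G[n]\le G[n+1]$, and $[G]$ is the
ideal generated by the tensors $G[n]$. The following converse is a finite
field relative of the unirationality theorem of Bik, Draisma, Eggermont
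and Snowden (\cite{BDES}).

\begin{lemma}\label{templates}
Every ideal of tensors is $[G]$ for some template $G$. Hence every closed
class is a finite union of classes $[G]$.
\end{lemma}
\begin{proof}
An ideal $\mathcal I$ is countable up to isomorphism, so it is generated
by an increasing sequence $(F_n)$. By theorem~\ref{limit} we may assume
that this sequence converges to some $G$.

All plain monomials with support $I$ have the same type, an atom
$\theta_I$. By induction on $|I|$ and on rank, $\theta_I$ is below every
element of $\Theta_I$. So by \eqref{prec} every substitution with plain
values is strict, and convergence gives $[G]\subseteq\mathcal I$.

Conversely $F_n=\sigma(G)$ for some $\sigma$. Follow $\sigma$ by the
substitution which fixes the plain letters and annihilates the others.
This shows that $F_n\in[G]$, and so $\mathcal I\subseteq[G]$. The last
assertion follows from theorems~\ref{main} and~\ref{basic}.
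\end{proof}

A \emph{monotone parameter} is a function $\nu$ from tensors to $\N$ such
that $T\le T'$ implies $\nu(T)\le\nu(T')$. Tensor rank, slice rank,
partition rank and subrank are examples. Two parameters are
\emph{equivalent} if each is bounded by a function of the other. The next
statement says that every monotone parameter has a finite universal
obstruction in the sense of Paul, Protopapas and Thilikos. Its deduction
from corollary~\ref{closed} is the one they give, conditionally, for
graphs (\cite{PPT}).

\begin{theorem}
For every monotone parameter $\nu$ there are finitely many templates
$G_1,\dots,G_l$ such that
\begin{enumerate}
\item $\nu(G_i[n])\to\infty$ as $n\to\infty$, for each $i$;
\item for each $n$, $\nu$ is bounded on the tensors which have none of
$G_1[n],\dots,G_l[n]$ as a restriction.
\end{enumerate}
In particular there are only countably many monotone parameters up to
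equivalence.
\end{theorem}
\begin{proof}
By corollary~\ref{closed} there are finitely many minimal ideals on which
$\nu$ is unbounded, and every ideal on which $\nu$ is unbounded contains
one of them. By lemma~\ref{templates} they are $[G_1],\dots,[G_l]$ for
suitable templates, and (1) follows. The class in (2) is closed, hence a
finite union of ideals. None of these contains any $[G_i]$, so $\nu$ is
bounded on each of them.

By (1) and (2), $\nu$ is equivalent to the parameter whose value at $T$
is the largest $n$ such that $G_i[n]\le T$ for some $i$, or $0$ if $l=0$.
Up to renaming letters there are only countably many templates.
\end{proof}

The field has to be finite for these results. Over an infinite field the
pencils of diagonal $4\times4$ matrices with entries $x$, $y$, $x+y$,
$x+ay$, viewed as tensors of order three, contain an infinite antichain,
since the cross-ratio is an invariant.

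The hypothesis $d_i<p$ is vacuous for ordinary restriction, but it
excludes some cases covered by the wqo theorem of \cite{BDR}, such as
cubic forms over the field with two elements. We used it to average over
$\Gamma$ and to know that the factor $m$ in \eqref{diff} is nonzero. We
do not know whether theorem~\ref{main} holds without it.

\end{document}
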